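\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\req}{\overset{R}{\sim}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}

\title{Ramsey equivalence and components\\ of maximum chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs are \emph{Ramsey equivalent} if the same host graphs force a monochromatic copy of them in every $2$-edge-coloring.
Axenovich, Rollin and Ueckerdt showed under a splitting condition, and Savery in general, that Ramsey equivalent graphs have the same chromatic number $k$.
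We prove that for $k\geq 6$ they have the same $k$-chromatic components, with the same multiplicities.
This cannot be extended to components of chromatic number $k-1$.
The statement also holds for $K_5$-free graphs with $k=5$ and for triangle-free graphs with $k=4$.
In addition, if one independent set of a graph meets all copies of a non-bipartite $5$-connected graph $F$, then Ramsey equivalence preserves the components containing $F$.
\end{abstract}

\section{Introduction}

We write $\Gamma\to G$ if each red/blue coloring of the edges of $\Gamma$ has a monochromatic copy of $G$.
Graphs $G$ and $H$ are \emph{Ramsey equivalent}, $G\req H$, if $\Gamma\to G$ and $\Gamma\to H$ hold for the same graphs $\Gamma$.
This notion is due to Szab\'o, Zumstein and Z\"urcher~\cite{SZZ}.
Equivalent graphs need not have the same components.
For example, Bloom and Liebenau~\cite{BL} proved that $K_k\req K_k+K_{k-1}$ for $k\geq4$, where $+$ denotes vertex disjoint union.

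\begin{question}\label{que}
Which components of a graph are shared by all graphs Ramsey equivalent to it?
\end{question}

Axenovich, Rollin and Ueckerdt~\cite{ARU} proved that $\chi(G)<\chi(H)$ implies $G\not\req H$, provided that $V(G)$ splits into two sets inducing graphs of clique number less than $\omega(G)$.
Savery~\cite{Sav} removed this condition.
So the largest chromatic number of a component is preserved by Ramsey equivalence.
We show that, apart from small values, so are the components attaining it.
Throughout, components are counted up to isomorphism and with multiplicity.

\begin{theorem}\label{thm:main}
Let $G\req H$ and $k=\chi(G)$.
If $k\geq 6$, then $G$ and $H$ have the same $k$-chromatic components.
The same holds if $k=5$ and $G$ is $K_5$-free, and if $k=4$ and $G$ is triangle-free.
\end{theorem}

No assumption is made on the number of components, on their connectivity, or on which of them contain each other.

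\begin{corollary}\label{cor}
Let $G\req H$ and $\chi(G)=k\geq6$.
Then each connected $k$-chromatic graph has equally many copies in $G$ and in $H$.
If all components of $G$ and $H$ are $k$-chromatic, then $G$ and $H$ are isomorphic.
\end{corollary}

A second result of~\cite{ARU} concerns connected graphs that have an independent set meeting all maximum cliques, and an optimal vertex-coloring in which two classes induce a subgraph of a matching.
For $\omega(G)\geq6$ the next theorem, with $F=K_{\omega(G)}$, needs neither connectedness nor such a coloring.

\begin{theorem}\label{thm:F}
Let $F$ be a non-bipartite $5$-connected graph, and suppose that some independent set of $G$ meets all copies of $F$ in $G$.
If $G\req H$, then $G$ and $H$ have the same components containing $F$.
\end{theorem}

\begin{remark}
Since $K_k\req K_k+K_{k-1}$, Theorem~\ref{thm:main} does not extend to $(k-1)$-chromatic components.
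The same pair, with $F=K_{k-1}$ and $k\geq7$, shows that the independent set in Theorem~\ref{thm:F} cannot be replaced by a union of two independent sets.
\end{remark}

Section~\ref{sec:overview} reviews earlier work and gives a common form of the two theorems.
The tools are developed in Section~\ref{sec:lemmas} and applied in Section~\ref{sec:proofs}.
Section~\ref{sec:concl} lists the cases that we leave open.
One technical lemma is proved in the Appendix.
Subgraphs need not be induced, and $G$ and $H$ always have an edge.
The color other than $c$ is $\bar c$, and $x^+=\max\{x,0\}$.

\section{Overview and Observations}\label{sec:overview}

Besides the chromatic number, Ramsey equivalent graphs share their clique number~\cite{NR} and their girth~\cite{RR}.
Savery~\cite{Sav} showed that they also share the least possible size of a class in an optimal vertex-coloring.
Results giving an isomorphism address the question of Fox \textit{et al.}~\cite{FGLPS} whether equivalent \emph{connected} graphs are isomorphic.
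This was proved when one graph is complete~\cite{FGLPS}, when both are $3$-connected~\cite{CLR}, and when both are trees~\cite{Att}.
For vertex-colorings, equivalence implies isomorphism for all graphs~\cite{AS}.

The results on connected graphs do not answer Question~\ref{que}.
A graph that distinguishes two small components need not force the large ones, and a graph that forces the large ones may force every small one.

From now on $\cF$ is one of the following families:
\begin{enumerate}[label=(\alph*)]
\item all graphs of chromatic number at least $k$, where $k\geq4$;
\item a single non-bipartite $5$-connected graph $F$.
\end{enumerate}
A graph is \emph{free} if it contains no member of $\cF$.
It is \emph{admissible} if deleting some independent set makes it free, and no member of $\cF$ contained in it has a vertex cover with at most four vertices.

\begin{observation}\label{obs}
Let $\chi(G)=k$, where $k\geq6$, or $k=5$ and $\omega(G)\leq4$, or $k=4$ and $\omega(G)=2$.
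Then $G$ is admissible in case (a).
\end{observation}

Indeed, deleting a color class makes $G$ free.
A subgraph with a vertex cover $S$, $|S|\leq4$, has chromatic number at most $\chi(G[S])+1=\omega(G[S])+1$.
This is less than $k$ unless $k=5$ and $G[S]=K_4$.
In that case each further vertex has a non-neighbor in $S$, so four colors suffice.

\begin{theorem}\label{thm:general}
Ramsey equivalent admissible graphs have the same non-free components.
\end{theorem}

For the proof we write $G=X+Y$, where $H$ contains $X$ and one further component $B$.
We force the components of $Y$ on copies that can be colored so as to be isolated in their color.
We force $X$ by a pigeonhole argument on a few vertices of large degree, too few to support $X+B$.
Isolated copies were used in this way in~\cite{FGLPS,ARU}, and the count of vertices of large degree extends an argument of Savery~\cite{Sav}.
The idea of forcing a color pattern goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}.
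We obtain our patterns from the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}; a related version for several types of edges appears in~\cite{RRS}.

\section{Preliminary Lemmas}\label{sec:lemmas}

\subsection{The rank of a graph}

A \emph{root} of a graph is a set of one, two or three vertices, one of which, the \emph{center}, is adjacent to the others.
A vertex of a subgraph $S\subseteq E$ is \emph{exposed} in $E$ if it has a neighbor outside $V(S)$.
A graph $E$ is an \emph{extension} of a graph $L$ if one of the following holds.
\begin{enumerate}[label=(E\arabic*)]
\item $E$ is obtained from $L$ by joining two non-adjacent vertices.
\item $E$ is the union of two copies of $L$ whose vertex sets are different and share at least two vertices.
\item $E$ has a root $T$ and a non-empty family of copies of $L$ covering $V(E)\setminus T$, such that each of these copies has at least four vertices that are exposed or lie in $T$.
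\end{enumerate}
Every extension contains $L$ properly.

Fix a list of all graphs, up to isomorphism, along which the number of vertices never decreases.
The \emph{rank} $\rho(Z)$ of a free graph $Z$ is the empty sequence.
Otherwise $\rho(Z)=(L_0,\ldots,L_m)$, where $L_0$ is the first member of $\cF$ contained in $Z$, $L_{i+1}$ is the first extension of $L_i$ contained in $Z$, and $Z$ contains no extension of $L_m$.
Each $L_i$ has at least four vertices and is connected.
For (E3), note that a component containing one of the copies is itself an extension.

We order ranks linearly.
A proper initial segment of a rank is smaller than that rank.
Otherwise, at the first position where two ranks differ, the one whose entry comes \emph{earlier} in the list is the larger.

\begin{lemma}\label{lem:rank}
Let $\rho(Z)=(L_0,\ldots,L_m)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $Z'\subseteq Z$, then $\rho(Z')\leq\rho(Z)$, with equality if and only if $L_m\subseteq Z'$.
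\item If $\rho(Z')\leq\rho(Z)$, then $Z'$ contains no member of $\cF$ with fewer vertices than $L_0$ and, for $i<m$, no extension of $L_i$ with fewer vertices than $L_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As long as the two sequences agree, each candidate for the next entry in $Z'$ is a candidate in $Z$.
This gives the inequality.
If $L_m\subseteq Z'$, then all $L_i$ are available in $Z'$, so the sequences coincide. The converse is clear.

(ii) The first statement follows from the definition of the order.
If $Z'$ contains an extension of $L_i$, then it contains $L_0,\ldots,L_i$.
Since $\rho(Z')\leq\rho(Z)$, its rank starts with these graphs, and its next entry does not precede $L_{i+1}$ in the list.
\end{proof}

Since $L_m$ is connected, the rank of a graph is the largest rank of a component.
For a non-empty rank $r$ and an admissible graph $Z$, put
\[
 \tau_r(Z)=\min\{|I|: I\subseteq V(Z)\text{ is independent and }\rho(Z-I)<r\}.
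\]
This parameter is finite, monotone under taking subgraphs, and additive over components.
It is positive exactly if $\rho(Z)\geq r$, and $\tau_s\leq\tau_r$ for $s\geq r$.
The next lemma trades one vertex of $I$ for a matching.

\begin{lemma}\label{lem:trade}
Let $A$ be an admissible graph of non-empty rank $s$.
There are a set $I_A$ of $\tau_s(A)-1$ vertices and a matching $M_A$ in $A-I_A$ such that $I_A\cup V(M_A)$ spans no edges other than those of $M_A$, and deleting the edges of $M_A$ from $A-I_A$ leaves a graph of rank less than $s$.
\end{lemma}
\begin{proof}
Let $L$ be the last entry of $s$.
By Lemma~\ref{lem:rank}, a subgraph of $A$ has rank less than $s$ exactly if it contains no $L$.
Recall that $A$ contains no extension of $L$.
By (E1) and (E2), distinct copies of $L$ share at most one vertex.
By (E3), each non-empty family of copies has a member with at most three exposed vertices in the subgraph induced by the vertices of the family.
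Hence we can list all copies as $S_1,S_2,\ldots$ so that at most three vertices of $S_j$ have a neighbor in $\bigcup_{i<j}V(S_i)\setminus V(S_j)$.
Call these vertices of $S_j$ \emph{blocked}.

Let $I$ be an independent set of size $\tau_s(A)$ meeting all copies.
By minimality, each vertex of $I$ lies in a copy.
Choose $w\in I$ whose first copy has the largest index, and put $I_A=I\setminus\{w\}$.
In each $S_j$ that misses $I_A$ pick an edge $e_j$ avoiding $w$ and the blocked vertices.
This is possible because $L$ has no vertex cover with at most four vertices.
Let $M_A$ consist of these edges.
Deleting $I_A$ and $M_A$ destroys all copies of $L$.

A copy $S_j$ missing $I_A$ contains $w$.
By the choice of $w$, each vertex of $I_A$ lies in a copy preceding $S_j$, so it is not adjacent to an end of $e_j$.
If $e_i,e_j\in M_A$ and $i<j$, then $S_i$ and $S_j$ share only $w$.
So the ends of $e_i$ lie outside $S_j$ and are not adjacent to an end of $e_j$ either.
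\end{proof}

\subsection{Cells and tests}

Fix a graph $P$, possibly empty.
Also fix a graph $W$ without isolated vertices and an independent set $U$ of $W$ such that $W-U$ is free.

A \emph{model} of color $c$ is a graph $Q^+$ with an induced matching $M$, possibly empty, where the ends of each edge of $M$ are labeled with the ends of an edge of $P$.
We write $Q$ for $Q^+$ without the edges of $M$, and call the edges of $Q$ \emph{model edges}.
The \emph{sites} of the model are the edges of $M$ and the vertices not covered by $M$.
Each model edge has an end not covered by $M$. We fix one such end, its \emph{head}.

A \emph{node} is either a single \emph{plain} vertex or a \emph{$c$-port}, which is a copy of $P$ reserved for the color $c$.
The edges inside ports are \emph{inner edges}.
A \emph{$c$-cell} is a copy of $Q$, for a model of color $c$, whose sites are placed in distinct nodes.
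Vertices not covered by $M$ are placed on plain vertices, and the ends of an edge of $M$ are placed in a $c$-port according to their labels.
So a cell $Q$ together with the inner edges on its vertex set is a copy of $Q^+$.

A \emph{structure} is a graph formed by disjoint nodes and by cells, such that no two cells meet two common nodes.
Its \emph{$c$-graph} is the union of its $c$-cells; each $c$-cell is an induced subgraph of it.
In the \emph{standard coloring}, the $c$-cells have color $c$ and the inner edges of $c$-ports have color $\bar c$.
Thus the edges of color $c$ form the $c$-graph and, vertex disjoint from it, copies of $P$.

We work with finitely many models.
They always include, for each color $c$, two \emph{auxiliary} models $g_c$ and $h_c$, each a single edge with $M=\emptyset$.
Consider the following pairs $(f,f')$ of model edges:
\[
 (f,g_{\bar c})\ \text{ for each model edge $f\neq g_c$ of color $c$},\qquad\text{and}\qquad (h_{\rm red},h_{\rm blue}).
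\]
A \emph{test} for $(f,f')$ is a structure with a \emph{core node} for each vertex of $W$ and a cell for each edge $xy$ of $W$.
If $x\in U$, this cell is a copy of the model of $f$, in which $f$ joins the nodes $x$ and $y$ and has head $y$.
If $x,y\notin U$, it is a copy of $f'$ joining $x$ and $y$, in either direction.
Each node outside the core meets only one cell.
The copies of $f$ and $f'$ form a copy of $W$.
Tests for the pairs $(f,g_{\bar c})$ are called \emph{$c$-tests}.

A structure is \emph{tame} if it can be built from nothing by steps of two kinds.
\begin{enumerate}[label=(S\arabic*)]
\item Add a node, or add a cell that meets at most one old node.
\item Add a test that shares exactly one cell, and the nodes of this cell, with the old structure.
\end{enumerate}

\begin{lemma}\label{lem:tame}
Every tame structure has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
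\item If $Q$ is a $c$-cell with more than two vertices and $z\notin V(Q)$, then all vertices of $Q$ that lie in a common $c$-cell with $z$ belong to one node.
\item There is a tree-decomposition in which adjacent bags share at most three vertices, and each cell $Q$ has a bag $V(Q)$ whose intersection with any adjacent bag is empty or a root of $Q^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that vertices $y,y'$ of $Q$ in different nodes share $c$-cells $Q',Q''$ with $z$.
No two cells meet two common nodes.
Hence the nodes of $y,y',z$ are distinct, and $Q,Q',Q''$ are distinct cells joining them in a triangle.
Consider the step that completes this triangle. It is not (S1).
In (S2), a new cell meets other cells only in its two core nodes, and at least one of these is new.
The other cell of the triangle at this new node is also new, so all three nodes are core nodes.
The third cell is then new or is the shared cell.
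So the three cells correspond to a triangle of $W$.
As they have the same color, this triangle avoids $U$.
Hence $Q$ is a single edge, a contradiction.

(ii) Take a bag for each node, each cell and each test.
The bag of a test consists of those vertices of its core nodes that lie in its cells.
In (S1), join a new cell to its old node, or anywhere if there is none, and join its new nodes to it.
A node added by itself is joined anywhere.
In (S2), join the test to the shared cell, the new cells and new core nodes to the test, and the other new nodes to their cells.
All cells of a test at a given core node use the same vertices of that node, so this is a tree-decomposition.
Adjacent bags share at most two vertices of one node, or they share a copy of $f$ or $f'$ together with at most one incident edge of $M$.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:base}
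Suppose that neither $P$ nor any $Q^+$ of color $c$ contains a member of $\cF$ with fewer than $m$ vertices.
Then each member of $\cF$ with $m$ vertices in the $c$-graph of a tame structure lies in a $c$-cell.
\end{lemma}

The rank was defined so that gluing cells cannot restore what is lost by deleting $M$.

\begin{lemma}\label{lem:rigid}
Let $r$ be a non-empty rank.
Suppose that $\rho(P)\leq r$ and that each model of color $c$ satisfies $\rho(Q^+)\leq r$ and $\rho(Q)<r$.
Then the $c$-graph of any tame structure has rank less than $r$.
\end{lemma}
\begin{proof}
Suppose that the $c$-graph has rank $(L_0,\ldots,L_m)\geq r$.
Then Lemma~\ref{lem:rank}(ii) applies to $P$ and to each $Q^+$ of color $c$.
We show by induction on $i$ that every copy of $L_i$ in the $c$-graph lies in a $c$-cell.
For $i=m$ this contradicts $\rho(Q)<r$.
The case $i=0$ is Lemma~\ref{lem:base}.

Let $E$ be a copy of $L_{i+1}$ that lies in no cell.
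It suffices to find, in some $Q^+$ of color $c$, an extension of $L_i$ with fewer vertices than $E$.
By induction, $E$ is not of type (E1).
If $E$ is of type (E2), its two copies of $L_i$ lie in different cells $Q,Q'$.
Their common vertices lie in one node, so they are the ends of an inner edge.
Hence $Q^+$ contains an extension of type (E1), which has fewer vertices than $E$.

So let $E$ be of type (E3), with root $T$ and center $o$.
Call a cell \emph{active} if it contains a member of the given family of copies.
For an active cell $Q$, let $\partial Q$ be the set of vertices in $V(E)\cap V(Q)$ that lie in $T$, lie in another active cell, or have a neighbor in $E$ outside $Q$.
If a root $T'$ of $Q^+$ contains $\partial Q$, then
\[
 E'=Q^+\big[(V(E)\cap V(Q))\cup T'\big]
\]
is an extension of type (E3), with root $T'$ and with the members of the family that lie in $Q$.
It remains to choose $Q$ and $T'$ so that $E'$ has fewer vertices than $E$.
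This is automatic if $T'=\partial Q$.

\textbf{Case 1:} Every active cell contains $o$.
Then every vertex of $E$ lies in a common $c$-cell with $o$.
Let $Q$ be active.
By Lemma~\ref{lem:tame}(i), each vertex of $\partial Q$ lies in $T$ or in the node of $o$.
So $\partial Q$ is a root of $Q^+$ with center $o$, unless it has four vertices.
In the latter case $T\subseteq V(Q)$, and $T\setminus\{o\}$ avoids the node of $o$.
Since $E$ does not lie in $Q$, there is a second active cell $Q'$.
It misses $T\setminus\{o\}$, so $\partial Q'$ is a root and we use $Q'$ instead.

\textbf{Case 2:} Some active cell misses $o$.
Suspend the tree of Lemma~\ref{lem:tame}(ii) from a bag containing $o$, and let $Q$ be a lowest active cell that misses $o$.
No bag below $Q$ contains $o$, so no cell below $Q$ is active.
Let $\Sigma$ be the intersection of $V(Q)$ with the parent bag.
A vertex of $E$ occurring only in bags at or below $Q$ is neither $o$ nor adjacent to $o$.
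So it is not in $T$, and hence it lies in an active cell, which must be $Q$.
It follows that $\partial Q\subseteq\Sigma$.
Also $\partial Q\neq\emptyset$, as $E$ is connected.

Let $T'$ consist of $\partial Q$ and the center of $\Sigma$.
This adds at most one vertex, so we are done unless $o$ is the only vertex of $E$ outside $Q$.
In that case $Q$ is the only active cell, since two cells share at most two vertices.
Thus $\partial Q$ is the neighborhood of $o$ in $E$.
It lies in one node by Lemma~\ref{lem:tame}(i), and we take $T'=\partial Q$.
\end{proof}

\subsection{Forcing the standard coloring}

A hypergraph is \emph{linear} if any two hyperedges share at most one vertex, and \emph{ordered} if its vertex set is linearly ordered.
We use the girth Ramsey theorem in its form for ordered hypergraphs.

\begin{lemma}[\cite{RR}, see also \cite{RRS}]\label{lem:girth}
For any ordered linear uniform hypergraph $\TT$ and positive integers $j,n$, there are an ordered linear hypergraph $\HH$ and a system of order-preserving copies of $\TT$ in $\HH$ with the following properties.
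Each $j$-coloring of the hyperedges makes a member of the system monochromatic.
Any set of at most $n$ members lies in a subsystem that can be listed so that each member meets the union of the earlier ones in at most one vertex or exactly in a common hyperedge.
\end{lemma}

\begin{lemma}\label{lem:host}
For any finite set of models and any positive integers $n,\ell$ there is a structure $\Phi$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item Any set of at most $n$ cells lies in a tame substructure.
\item Color the edges of $\Phi$ red and blue without a monochromatic $W$, and give each plain vertex one of $\ell$ labels.
Then, after possibly exchanging the two colors, there is a family of cells, one for each non-auxiliary model, such that each cell has its standard color, all plain vertices of these cells have the same label, and for each $c$ all $c$-ports met by these cells are colored identically.
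\end{enumerate}
\end{lemma}
\begin{proof}
Number the sites of all models $1,\ldots,h$.
An ordered linear $h$-uniform hypergraph defines a structure as follows.
Replace each vertex by three nodes: a plain vertex, a red port and a blue port.
On each hyperedge place one cell of each model, with site $i$ in the appropriate node of the $i$th vertex.

To define $\TT$, take disjoint tests, one for each pair $(f,f')$.
For each of the three kinds of nodes add a \emph{star}: a node that is met, for each site of that kind, by one cell at that site, these cells meeting no other common node.
Regard the nodes as vertices and complete each cell to a hyperedge of size $h$ by new vertices.
We order the vertices so that site $i$ is in position $i$ in each hyperedge.
In a test, put $U$ before or after the rest of the core, as the sites of $f$ require, and direct the copies of $f'$ according to the order.
All vertices other than core nodes and centers of stars lie in just one hyperedge and can be inserted where needed.

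Apply Lemma~\ref{lem:girth} with $j$ large, and delete from $\HH$ everything that lies in no member of the system.
Let $\Phi$ be the structure defined by $\HH$.

(i) The given cells lie on a subsystem that can be listed as in Lemma~\ref{lem:girth}.
Add its members in this order, one completed test or star at a time.
Such a part meets what was built before in at most one vertex or in one hyperedge.
Choose a hyperedge of the part containing this intersection and add its cells by (S1), unless they are present.
If the part is a completed test, add the test by (S2).
Add the remaining cells and nodes by (S1).

(ii) Color each hyperedge by the colors of all edges in its cells and nodes, together with the labels of its plain vertices.
Take a monochromatic member of the system.
In it, all copies of a given model edge have the same color.
Since there is no monochromatic $W$, the tests show that $f$ and $f'$ have different colors for each pair $(f,f')$.
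So all model edges $f\neq g_c$ of standard color $c$ have the same color as $h_c$, while $h_{\rm red}$ and $h_{\rm blue}$ differ.
The stars show that the label of a plain vertex, and the coloring of a $c$-port, do not depend on the site.
Thus the non-auxiliary cells on any hyperedge of this member form the desired family.
\end{proof}

We write $\Phi(j)$ for the graph obtained from $\Phi$ by adding an independent set of $j$ \emph{local} vertices, each joined to all plain vertices.

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $G$ and $H$ be admissible.
Call a connected non-free graph \emph{unbalanced} if it occurs with different multiplicities as a component of $G$ and of $H$.
Assuming that there is such a graph, we construct a graph $\Gamma$ distinguishing $G$ and $H$.

Let $r$ be the largest rank of an unbalanced graph and put $p=\tau_r$.
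The \emph{key} of a component $A$ is the triple $(p(A),\rho(A),|E(A)|)$, and keys are compared lexicographically.
Let $B$ be an unbalanced graph with the largest key.
Then $b=p(B)\geq1$ and $\rho(B)=r$.
By symmetry, assume that $B$ occurs more often in $H$ than in $G$.

Write $G=X+Y$, where $X$ consists of the components that are isomorphic to $B$ or have a larger key.
Then $X+B\subseteq H$.
A proper connected subgraph of a connected graph has a smaller key. Hence
\begin{equation}\label{eq:XB}
 \text{each component $A$ of $X+B$ satisfies $p(A)\geq b$ and $A\not\subseteq Y$.}
\end{equation}
Each component $C$ of $Y$ has $p(C)\leq b$.
Let $P$ be the union of those with $p(C)=b$. They all have rank $r$.

Let $a$ be the largest value of $p$ on a component of $X+B$.
Among the components of $X+B$ attaining $a$, let $s$ be the largest rank, and let $t$ be the largest value of $q=\tau_s$.
Then $s\geq r$ and $1\leq t\leq a$.
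Call a component of $X+B$ \emph{top} if it has $p=a$ and $q=t$, and let $\mu\geq1$ be the number of top components.
Each component $A$ of $G$ satisfies
\begin{equation}\label{eq:top}
 p(A)\leq a,\qquad\text{and if $p(A)=a$, then $\rho(A)\leq s$ and $q(A)\leq t$.}
\end{equation}
For components of $X$ this holds by definition.
If $A$ is a component of $Y$ with $p(A)=a$, then $a=b$, $\rho(A)=r$ and $q(A)=q(B)$.

\medskip
The graph $\Gamma$ is assembled from two structures.
Obtain $W$ from $G$ by attaching a pendant edge to each isolated vertex.
Since $G$ is admissible, a suitable set $U$ exists.
Apply Lemma~\ref{lem:host} twice, with $n=|E(H)|$, $\ell=2^{p(X)+\mu+a+b}$ and the following non-auxiliary models.
\begin{itemize}
\item For $\Phi_1$, take all subgraphs of $G$ of rank less than $r$, in both colors, with $M=\emptyset$.
\item For $\Phi_2$, take all subgraphs of $G$ of rank less than $r$ in red, and all those of rank less than $s$ in blue, with $M=\emptyset$.
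Further, for each component $A$ of $G$ of rank $s$ and each edge $e$ of $P$, take the blue model $Q^+=A-I_A$, $M=M_A$ from Lemma~\ref{lem:trade}, with all edges of $M_A$ labeled by $e$.
If $s=r$, take these models in red as well.
\end{itemize}
By Lemmas~\ref{lem:rigid} and~\ref{lem:host}(i), each subgraph with at most $n$ edges of the red or blue graph of $\Phi_1$, or of the red graph of $\Phi_2$, has rank less than $r$.
In the blue graph of $\Phi_2$ such a subgraph has rank less than $s$.

Let $N$ be sufficiently large.
The graph $\Gamma_1$ consists of $N$ disjoint copies of $\Phi_1(a-1)+\Phi_2(t-1)$ and an independent set $J$ of $p(X)+\mu-1$ \emph{global} vertices, joined to all plain vertices of these copies.
The graph $\Gamma_2$ consists of $N$ disjoint copies of
\[
 \Psi=\Phi_1(a+b-2)+\Phi_2(t+b-2).
\]
Put $\Gamma=\Gamma_1+\Gamma_2$.

\medskip
First we show that $\Gamma\not\to H$.
Give every copy of $\Phi_1$ and $\Phi_2$ its standard coloring.
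Color red the edges at $p(X)$ of the global vertices, and at $b-1$ local vertices of each copy of $\Phi_1$ and $\Phi_2$ in $\Gamma_2$.
Color the edges at all other local and global vertices blue.
The inner edges form monochromatic components contained in $Y$.
By~\eqref{eq:XB}, a monochromatic $X+B$ uses none of them.

A connected red subgraph of $\Gamma_2$ with at most $n$ edges and no inner edge has $p\leq b-1$, as we see by deleting its local vertices.
So by~\eqref{eq:XB} a red $X+B$ lies in $\Gamma_1$.
Deleting its global vertices gives $p(X+B)\leq p(X)$, a contradiction.

Now consider a connected blue subgraph with at most $n$ edges, no inner edge and no global vertex.
It lies in a copy of $\Phi_1$ with $a-1$ local vertices, or in a copy of $\Phi_2$ with $t-1$ local vertices.
So it has $p\leq a-1$ or $q\leq t-1$.
Hence each of the $\mu$ top components of a blue $X+B$ needs a global vertex, but only $\mu-1$ global vertices have blue edges.
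Thus $\Gamma\not\to H$.

\medskip
To show that $\Gamma\to G$, suppose that some coloring of $\Gamma$ has no monochromatic $G$, and hence no monochromatic $W$.
Label each plain vertex with the colors of its edges to the local and global vertices.
In each copy of $\Phi_1$ and $\Phi_2$ fix a family of cells as in Lemma~\ref{lem:host}(ii).
A local or global vertex attached to this copy is joined to the plain vertices of the family in a single color, which we call its color for this copy.

In a copy of $\Phi_1$, any $p(A)$ such vertices of one color complete a cell to a copy of $A$ in that color, for each component $A$ of $G$.
In a copy of $\Phi_2$ whose family has the standard colors, $p(A)$ red vertices give a red $A$ and $q(A)$ blue vertices give a blue $A$.

\begin{claim}\label{cl:X}
$\Gamma_1$ contains a monochromatic $X$.
\end{claim}

For $i=1,2$, the pigeonhole principle gives $|V(G)|$ copies of $\Phi_i$ in $\Gamma_1$ whose families have the same colors and the same label.
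Name the colors so that the families in these copies of $\Phi_2$ have the standard colors.
For the chosen copies of $\Phi_i$, let $d_i$ be the number of red local vertices and let $J_i$ be the set of blue global vertices.
Below, sums run over the components $A$ of $X$, and each component is embedded in a copy of its own.

If $|J\setminus J_i|\geq\sum_A(p(A)-d_i)^+$ for some $i$, we obtain a red $X$.
Otherwise
\begin{equation}\label{eq:J}
 |J_i|\geq\mu+\sum_A\min\{p(A),d_i\}\qquad\text{for }i=1,2.
\end{equation}
In this case we embed $X$ in blue.
A component with $p(A)<a$ goes to a copy of $\Phi_1$, which has $a-1-d_1$ blue local vertices.
The number of vertices it needs from $J_1$ is
\[
 (p(A)-a+1+d_1)^+\leq\min\{p(A),d_1\}.
\]
A component with $p(A)=a$ goes to a copy of $\Phi_2$ and needs $(q(A)-t+1+d_2)^+$ vertices from $J_2$.
This is $d_2+1$ if $A$ is top, and at most $d_2$ otherwise.
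Here $d_2=\min\{p(A),d_2\}$, since $d_2<t\leq a$.

Let $n_i$ be the total number of vertices needed from $J_i$.
By~\eqref{eq:J} we have $n_i\leq|J_i|$ for both $i$, and $n_1+n_2\leq|J_j|$ if $d_j=\max\{d_1,d_2\}$.
Choosing the vertices from $J_j$ last, we can take all of them distinct.
This proves Claim~\ref{cl:X}.

\begin{claim}\label{cl:Y}
Let $C$ be a component of $Y$, $A$ a component of $G$, and $c$ a color.
Then each copy of $\Psi$ in $\Gamma_2$ contains $C$ in color $c$ or $A$ in color $\bar c$.
\end{claim}

If $p(C)+p(A)<a+b$, then $\Phi_1(a+b-2)$ has $p(C)$ local vertices of color $c$ or $p(A)$ local vertices of color $\bar c$, and we are done.
So let $p(C)=b$ and $p(A)=a$.
Then $C$ is a component of $P$.
Consider $\Phi_2(t+b-2)$, and name the colors so that its family has the standard colors.
If $s>r$ and $c$ is blue, then $C$ is one of the blue cells.
If $s=r$, the models of the two colors are the same.
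So we may assume that $c$ is red.

If $b$ local vertices are red, there is a red $C$.
Hence assume that at least $t-1$ of them are blue.
If $\rho(A)<s$, then $A$ is one of the blue cells.
Otherwise $\rho(A)=s$ and $|I_A|\leq t-1$ by~\eqref{eq:top}.
All ports met by the blue cells of the family are colored identically.
If they are entirely red, they contain a red $C$.
If not, some edge $e$ of $P$ is blue in all of them.
Then the cell for $A$ and $e$, together with its inner edges, is a blue copy of $A-I_A$.
By Lemma~\ref{lem:trade}, all neighbors of $I_A$ are placed on plain vertices, so the blue local vertices complete a blue $A$.
This proves Claim~\ref{cl:Y}.

\medskip
Let $c$ be the color of $X$ in Claim~\ref{cl:X}.
If each component of $Y$ occurs in color $c$ in at least $|V(G)|$ copies of $\Psi$, then there is a copy of $X+Y=G$ in color $c$.
Otherwise some component of $Y$ is missing in color $c$ from at least $N-|V(G)|\geq|V(G)|$ copies of $\Psi$.
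By Claim~\ref{cl:Y}, each of them contains every component of $G$ in color $\bar c$, so there is a copy of $G$ in color $\bar c$.
Both outcomes contradict the choice of the coloring.
Hence $\Gamma\to G$ and $G\not\req H$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Ramsey equivalent graphs have the same chromatic number~\cite{Sav} and the same clique number~\cite{NR}.
So by Observation~\ref{obs} both $G$ and $H$ are admissible in case~(a).
Their non-free components are the $k$-chromatic ones, and Theorem~\ref{thm:general} applies. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
A connected $k$-chromatic subgraph lies in a $k$-chromatic component.
Hence both statements follow from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:F}}

Let $\cF=\{F\}$.
Since $F$ has minimum degree at least five, it has no vertex cover with at most four vertices.
So $G$ is admissible, and by Theorem~\ref{thm:general} it suffices to find an independent set of $H$ meeting all copies of $F$.

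Let $U$ be such a set in $G$, and define $W$ as before.
Apply Lemma~\ref{lem:host} with $P$ empty, the model $G-U$ in both colors, $n=|E(F)|$ and $\ell=4^{|U|}$.
Then $\Phi(2|U|)\to G$, since $|U|$ of the local vertices are joined to the family of cells in the same color.
Hence $\Phi(2|U|)\to H$.
By Lemmas~\ref{lem:base} and~\ref{lem:host}(i), the standard coloring of $\Phi$ has no monochromatic $F$.
Extend it arbitrarily to $\Phi(2|U|)$.
The local vertices in a monochromatic copy of $H$ form the required independent set. \qed

\section{Conclusions}\label{sec:concl}

We have shown that for $k\geq6$ the Ramsey graphs of a $k$-chromatic graph determine all of its $k$-chromatic components.
We were not able to prove or disprove this for all $k$.
The cases not covered by Theorem~\ref{thm:main} are $k\leq3$, $k=4$ with a triangle, and $k=5$ with a $K_5$.
The main obstacle is Lemma~\ref{lem:trade}, where an edge has to avoid $w$ and three blocked vertices.
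For $k=2$ the statement would say that Ramsey equivalent bipartite graphs without isolated vertices are isomorphic.

Savery's theorem holds for any number of colors.
Our proof of Claim~\ref{cl:X} uses that a global vertex which is not red is blue, and we do not know whether Theorem~\ref{thm:main} remains true for three or more colors.

\appendix
\section{Proof of Lemma~\ref{lem:base}}

Consider case~(b) first.
Being $5$-connected, a copy of $F$ lies in one bag of the tree-decomposition from Lemma~\ref{lem:tame}.
The bag of a node spans no edge of the $c$-graph.
The bag of a test spans a bipartite graph or $W-U$ together with isolated vertices, and both are free.
So the copy lies in a cell, which has color $c$.

Now consider case~(a).
Fix a sequence of steps building the structure. By tests we mean those added in these steps.
Call the core nodes of a test outside $U$ its \emph{heads}; they are plain vertices.

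\begin{claim}\label{cl:color}
Let $S$ be a set of vertices of a tame structure that has fewer than $m$ vertices in each $c$-cell and in each port, and contains at most one head of each $c$-test.
Then $S$ spans a $(k-1)$-colorable subgraph of the $c$-graph.
\end{claim}

We color $S$ along the steps, keeping the coloring proper on the edges of $c$-cells and on inner edges.
By assumption, $S$ spans a $(k-1)$-colorable graph in each port and in $Q^+$ for each $c$-cell $Q$.
Suppose that a $c$-cell $Q$ meets at most one node with colored vertices.
Then the colored vertices of $Q^+$ form a clique, so by permuting colors we can extend the coloring to $Q^+$.
In the same way we extend it to each other port met by $Q$.
This handles (S1).
New nodes that meet no new $c$-cell are colored separately in any step.

When a $c$-test is added, we treat its new $c$-cells one at a time.
If a head $y$ lies in $S$, we begin with the cells at $y$, and among these with the one that meets an old core node in $U$, if there is one.
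Then we treat the other cells, whose heads are not in $S$.
In this order each cell meets at most one node with colored vertices.

In any other test the $c$-cells are single edges.
They form either $W-U$ or the bipartite graph of edges at $U$.
The only old core nodes are the ends of one edge of $W$.
In the first case the colored vertices of $W-U$ form a clique, and we permute a $(k-1)$-coloring of $W-U$.
In the second case we extend the coloring by giving one color to all of $U$ and avoiding it on the heads.
This is possible since $k-1\geq3$.
This proves Claim~\ref{cl:color}.

\begin{claim}\label{cl:fold}
The $c$-graph of a tame structure has a homomorphism to the $c$-graph of a tame structure built without $c$-tests, under which all heads of any one $c$-test have the same image.
\end{claim}

Along the steps we build the target and a map of nodes to nodes of the same kind.
We maintain that each copy of $g_{\bar c}$ is mapped to a single vertex, and that each other cell is mapped site by site onto a cell of the same model.
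A step (S1) is repeated in the target, at the image of the old node if there is one, except that a copy of $g_{\bar c}$ is replaced by a single vertex.
A test that is not a $c$-test contains no copy of $g_{\bar c}$, and we repeat it at the image of the shared cell.

Consider a $c$-test for $(f,g_{\bar c})$.
If the shared cell is a copy of the model of $f$, let $Q'$ be its image.
Otherwise its image is a vertex $y$, and we add to the target, by (S1), a cell $Q'$ of the model of $f$ in which $f$ has head $y$.
Map all $c$-cells of the test onto $Q'$, and all heads to the head of $f$ in $Q'$.
This proves Claim~\ref{cl:fold}.

\medskip
Finally, let $D$ be a subgraph of the $c$-graph with $m$ vertices and $\chi(D)\geq k$.
If $D$ contains two heads of one $c$-test, then its image under Claim~\ref{cl:fold} has fewer than $m$ vertices.
By Claim~\ref{cl:color} this image is $(k-1)$-colorable, and so is $D$, a contradiction.
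Hence $D$ contains at most one head of each $c$-test.
Now Claim~\ref{cl:color} shows that $V(D)$ lies in a $c$-cell or in a port.
A port spans no edge of the $c$-graph, so $D$ lies in a $c$-cell. \qed

\end{document}
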